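\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notn}[thm]{Notation}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\V}{\mathsf{V}}

\title{Automorphisms of tropical moduli spaces of curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta_{g,n}$ be the link of the cone point in the moduli space $M_{g,n}^\trop$ of $n$-marked tropical curves of genus $g$. Kannan proved that $\Aut(\Delta_{g,n})\cong S_n$ whenever $2g-2+n\geq 3$, extending a theorem of Abreu and Pacini in genus zero. We give a short, self-contained proof, which also covers the small values of $(g,n)$ and the spaces $M_{g,n}^\trop$ and $\overline{M}_{g,n}^\trop$. The reconstruction of a graph from its contractions is reduced to a pigeonhole argument at one vertex. Graphs with two vertices are then controlled by a single weighted count, which is the same in every genus.
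\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The boundary strata of the moduli stack $\overline{\mathcal M}_{g,n}$ of stable curves are indexed by stable graphs. Three tropical spaces record how these strata meet: the generalized cone complex $M_{g,n}^\trop$, its compactification $\overline{M}_{g,n}^\trop$, and the symmetric $\Delta$-complex $\Delta_{g,n}$; see \cite{ACP,CGP}. The symmetric group $S_n$ of $I_n=\{1,\dots,n\}$, which is trivial for $n=0$, acts on all three by permuting the markings. We write $f_\sigma$ for the automorphism of $\Delta_{g,n}$ given by $\sigma\in S_n$. Our purpose is to give a short proof of the following theorem of Kannan \cite[Theorem 1.1 and Example 2.19]{K}.

\begin{thm}\label{Main}
Let $g,n\geq 0$ satisfy $3g-3+n>0$. When $2g-2+n\geq 3$, the action on markings gives isomorphisms
\[ S_n\cong\Aut(\Delta_{g,n})\cong\Aut(M_{g,n}^\trop)\cong\Aut(\overline{M}_{g,n}^\trop). \]
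In the remaining cases, the three automorphism groups are isomorphic to $S_3$ for $(g,n)=(0,4)$, and are trivial for $(g,n)=(1,1),(1,2),(2,0)$.
\end{thm}

Abreu and Pacini \cite{AP} first proved this for $g=0$, and Grindstaff \cite{Gr} treated that case in the language of phylogenetic trees. The corresponding results for $\overline{\mathcal M}_{g,n}$ are due to Bruno and Mella \cite{BM} and Massarenti \cite{Mass}. Our proof uses none of these results, only the constructions of the three spaces.

\subsection{The three moduli spaces}
Automorphisms of $\Delta_{g,n}$ are understood in the category of symmetric $\Delta$-complexes \cite{CGP}. Those of $M_{g,n}^\trop$ and $\overline{M}_{g,n}^\trop$ are understood in the categories of generalized and extended generalized cone complexes \cite[\S2]{ACP}. The comparison between them is formal. It appears as \cite[Lemma 1.2]{K}, and we include a direct proof in \S\ref{Cones}.

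\begin{lem}\label{Equivalence}
If $3g-3+n>0$, then the groups $\Aut(\Delta_{g,n})$, $\Aut(M_{g,n}^\trop)$ and $\Aut(\overline{M}_{g,n}^\trop)$ are canonically isomorphic.
\end{lem}

\subsection{Relation to earlier proofs}
We keep the plan of \cite{K}: show that automorphisms preserve the number of vertices, reduce to graphs with two vertices by a reconstruction theorem, and then study those graphs. The last two steps make up most of \cite{K}, and they are the ones we shorten.

In \cite[\S4]{K}, the reconstruction theorem is proved by an algorithm which recovers an intersection matrix, with special procedures for seven exceptional families of graphs. The later work of Freedman, Hlavinka, and Kannan \cite{FHK} on tropical Hassett spaces quotes this theorem. We retain one idea from its proof, namely to begin with a contraction that produces a vertex of largest valence \cite[Proposition 4.7]{K}. After that it is enough to look at one neighbouring vertex, and no exceptional graphs arise.

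In \cite[\S5]{K}, a two-vertex graph is pinned down in stages: first its unmarked graph, then the number of markings at each vertex, and then the markings themselves. The argument ends separately for $n=0$, $n=1$, $n=2$, $n\geq3$, and $g=0$. We instead put the markings and the half-edges of a rose on an equal footing, so that a two-vertex graph becomes a split of a multiset of size $2g+n$. With suitable weights, the genus zero count of Abreu and Pacini \cite[Proposition 3.1]{AP} then works in every genus.

Counts of uncontractions are also used in \cite{K} and by Bridson and Vogtmann \cite{BV}. Testing a split against pairs of markings is done in both \cite{AP} and \cite{K}. The words \textsl{split}, \textsl{cherry} and \textsl{compatible} come from phylogenetics, where splits of multisets have been studied in \cite{HLMS,MS}.

\subsection{Outline of the paper}
Section \ref{Background} sets up notation and proves Lemma \ref{Equivalence}. In Section \ref{First} we show that automorphisms preserve the spanning trees of graphs without vertex weights. Let $\V^2_{g,n}\subseteq\Delta_{g,n}$ be the subcomplex of graphs with at most two vertices. Sections \ref{Reconstruction} and \ref{Splits} prove the following two statements, which correspond to Theorems 1.5 and 1.6 of \cite{K}.

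\begin{thm}\label{TwoVertex}
Let $3g-3+n>0$. An automorphism of $\Delta_{g,n}$ which is the identity on $\V^2_{g,n}$ is the identity.
\end{thm}

\begin{thm}\label{Image}
Let $2g-2+n\geq3$. Every automorphism of $\Delta_{g,n}$ agrees on $\V^2_{g,n}$ with $f_\sigma$ for exactly one $\sigma\in S_n$.
\end{thm}

Together with Lemma \ref{Equivalence}, these give Theorem \ref{Main} for $2g-2+n\geq 3$. The four remaining pairs $(g,n)$ are settled in Example \ref{Small}.

\section{Stable graphs and the complex $\Delta_{g,n}$}\label{Background}

Throughout the paper we fix $g,n\geq0$ with $3g-3+n>0$.

\subsection{Graphs as lists of monomials}
A \textbf{\textsl{stable graph}} is a finite connected graph $(V,E)$, with loops and multiple edges allowed, together with weights $w\colon V\to\mathbb Z_{\geq0}$ and markings $m\colon I_n\to V$, such that
\[ |E|-|V|+1+\sum_{v\in V}w(v)=g \qquad\text{and}\qquad 2w(v)-2+|v|>0\ \text{ for all }v\in V. \]
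Here $|v|$ is the total number of half-edges and markings at $v$.

\begin{defn}
Given a finite set $E$, a \textbf{\textsl{graph on $E$}} is a stable graph with edge set $E$, taken up to isomorphisms which preserve weights and markings and induce the identity on $E$. It is \textbf{\textsl{weightless}} if $w=0$.
\end{defn}

All equalities of graphs are meant in this sense. In a weightless graph every vertex has $|v|\geq3$.

\begin{notn}
We regard the edges as commuting variables, and add a variable $t_i$ for each marking $i$. We identify a vertex $v$ with the product of the edges and markings at $v$, each loop being taken twice. This is a monomial of degree $|v|$. A graph on $E$ is determined by the unordered list of these monomials and their weights, since the list shows where each edge ends and where each marking lies. Thus it makes sense to ask whether a vertex of one graph is a vertex of another. Note that a variable which divides two different entries of the list is an edge joining those two vertices.
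\end{notn}

For $e\in E$, the \textbf{\textsl{contraction}} $\G/e$ of a graph $\G$ on $E$ is a graph on $E\smallsetminus\{e\}$. If $e$ is not a loop, its ends $u,v$ are replaced by the \textbf{\textsl{new vertex}} $uv/e^2$, of weight $w(u)+w(v)$. If $e$ is a loop at $v$, then $v$ is replaced by $v/e^2$, of weight $w(v)+1$. We write $\G/F$ for the result of contracting all edges in $F\subseteq E$. Trading each unit of weight for a loop shows that every graph is a contraction of a weightless graph with the same number of vertices.

\subsection{Automorphisms of $\Delta_{g,n}$}
A \textbf{\textsl{symmetric $\Delta$-complex}} is a contravariant set-valued functor on the category of the sets $[p]=\{0,\dots,p\}$, $p\geq-1$, and injections between them. Morphisms are natural transformations. The functor $\Delta_{g,n}$ sends $[p]$ to the set of graphs on $[p]$. An injection acts by contracting the edges outside its image and renaming the others.

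An automorphism $\Phi$ of $\Delta_{g,n}$ is therefore the same as a permutation $\G\mapsto\Phi\G$ of the graphs on $E$, for each finite set $E$, which commutes with renaming edges along bijections and satisfies
\[ \Phi(\G/e)=(\Phi\G)/e\qquad\text{for all }e\in E. \]
In particular, $\G$ and $\Phi\G$ have the same edge set. The automorphism $f_\sigma$ is the substitution $t_i\mapsto t_{\sigma(i)}$.

\subsection{Automorphisms of the cone complexes}\label{Cones}
We recall the constructions of \cite[\S\S2 and 4]{ACP}. For a graph $\G$ on $E$, let $C(\G)=\mathbb R_{\geq0}^E$. The space $M_{g,n}^\trop$ consists of the pairs $(\G,\ell)$ with $\ell\in C(\G)$, modulo renaming edges and contracting edges of length zero. It is the disjoint union of the \textsl{cells} $C(\G)^\circ/\Aut(\G)$, one for each isomorphism class of stable graphs. An endomorphism of $M_{g,n}^\trop$ is a continuous self-map which lifts, on each $C(\G)$, to an integral linear map $C(\G)\to C(\bH)$ for some $\bH$.

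Allowing infinite lengths gives the Hausdorff space $\overline{M}_{g,n}^\trop$, in which $M_{g,n}^\trop$ is open and dense. Its endomorphisms are defined in the same way, except that a lift may instead send all of $C(\G)$ into a face at infinity. The argument below is modelled on the genus zero discussion in \cite[\S2]{AP}.

\begin{proof}[Proof of Lemma \ref{Equivalence}]
The group $\Aut(\Delta_{g,n})$ acts on both spaces by $(\G,\ell)\mapsto(\Phi\G,\ell)$. If the lengths $\ell(e)$ are positive and distinct, then $(\G,\ell)$ and $(\G',\ell)$ are the same point only when $\G=\G'$. Hence both actions are faithful.

Let $\Psi\in\Aut(M_{g,n}^\trop)$, and lift it to $\alpha\colon C(\G)\to C(\bH)$. After contracting the edges of $\bH$ whose coordinates vanish on the image, $\alpha$ sends interior to interior. So $\Psi$ sends each cell into a cell, and the same holds for $\Psi^{-1}$. It follows that $\Psi^{-1}$ lifts to some $\beta\colon C(\bH)\to C(\G)$ sending interior to interior. At each interior point, $\beta\alpha$ agrees with an element of $\Aut(\G)$. An open cone is not covered by finitely many proper subspaces, so $\beta\alpha$ agrees everywhere with a single such element. The same applies to $\alpha\beta$. Thus $\alpha$ is an isomorphism of orthants with integral inverse, that is, a bijection of coordinates.

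Renaming the edges of $\bH$, we obtain a graph $\Phi\G$ on the edge set of $\G$ such that $\Psi(\G,\ell)=(\Phi\G,\ell)$ for all $\ell\in C(\G)$. By the first paragraph, this equation determines $\Phi\G$. Hence $\Phi$ commutes with renaming and, on taking $\ell(e)=0$, with contraction. The same construction for $\Psi^{-1}$ gives its inverse, so $\Psi$ comes from $\Aut(\Delta_{g,n})$.

Finally, all the cones share the origin. So an endomorphism of $\overline{M}_{g,n}^\trop$ either restricts to an endomorphism of $M_{g,n}^\trop$, or sends $M_{g,n}^\trop$, and by density everything, to infinity. An automorphism and its inverse must be of the first kind, and by density they are determined by their restrictions.
\end{proof}

\section{First properties of automorphisms}\label{First}

In this section we prove the following statement; compare \cite[\S3]{K}.

\begin{prop}\label{Trees}
Let $\Phi\in\Aut(\Delta_{g,n})$ and let $\G$ be weightless. Then $\Phi\G$ is weightless and has the same spanning trees as $\G$. In particular, it has the same loops and the same number of vertices.
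\end{prop}

Fix a set $L$ of $g$ edge names. The \textbf{\textsl{rose}} $\R$ is the weightless graph on $L$ with the single vertex
\[ \Omega=t_1\cdots t_n\prod_{a\in L}a^2. \]
It is the only graph on $L$ in which every edge is a loop. We locate it using the familiar Whitehead moves on trivalent graphs.

\begin{lem}\label{Rose}
Every $\Phi\in\Aut(\Delta_{g,n})$ fixes $\R$.
\end{lem}

\begin{proof}
Call a graph \textsl{trivalent} if it is weightless and $|v|=3$ for all $v$. In the identity
\[ \sum_v\bigl(3w(v)-3+|v|\bigr)=3g-3+n-|E|, \]
stability makes each summand nonnegative, and zero only when $w(v)=0$ and $|v|=3$. So the trivalent graphs are exactly those with $3g-3+n$ edges.

We claim that an edge $e$ of a trivalent graph $\T$ is a loop if and only if $\T$ is the only graph $\T'$ with $\T'/e=\T/e$. If $e$ is a loop, then $\T/e$ has exactly one vertex of positive weight. Any such $\T'$ is trivalent, hence weightless, so it arises by putting the loop $e$ back at that vertex. If $e$ is not a loop, write its ends as $abe$ and $cde$. Replacing them by $ace,bde$ or by $ade,bce$ does not change the contraction. The first replacement gives back $\T$ only if $b=c$ or $a=d$, and the second only if $b=d$ or $a=c$. Since no three of $a,b,c,d$ are equal, one of the two gives a different graph. This proves the claim.

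By the claim, $\T$ and $\Phi\T$ have the same loops. Since $g+n\geq2$, there is a tree with $g+n$ leaves whose other vertices have valence three. Attach the loops in $L$ to $g$ of the leaves, and replace each remaining leaf, along with its edge, by a marking on its neighbour. This gives a trivalent graph $\T$. Let $F$ be its set of nonloop edges. Every element of $L$ is a loop of both $\T$ and $\Phi\T$, so $\Phi\R=\Phi(\T/F)=(\Phi\T)/F=\R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Trees}]
For any graph $\G$ and any set $F$ of its edges, $\G/F$ is a renaming of $\R$ if and only if $\G$ is weightless and $F$ is a spanning tree. By Lemma \ref{Rose}, this condition holds for $\G$ if and only if it holds for $\Phi\G$. The loops are the edges lying in no spanning tree, and the number of vertices is one more than the size of a spanning tree.
\end{proof}

\section{Reconstructing a graph from its contractions}\label{Reconstruction}

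The following is the reconstruction theorem \cite[Theorem 4.2]{K}. We first deduce Theorem \ref{TwoVertex} from it, and then give the new proof.

\begin{thm}\label{Reconstruct}
Let $\G$ and $\G'$ be weightless graphs on the same set, with the same loops and with at least three vertices. If $\G/e=\G'/e$ for every nonloop edge $e$, then $\G=\G'$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{TwoVertex}]
Let $\Phi$ be the identity on $\V^2_{g,n}$. Every graph is a contraction of a weightless one, so it suffices to show that $\Phi$ fixes each weightless $\G$. We use induction on the number of vertices, which we may assume is at least three. For each nonloop edge $e$, the inductive hypothesis gives $(\Phi\G)/e=\Phi(\G/e)=\G/e$. By Proposition \ref{Trees}, we may apply Theorem \ref{Reconstruct} with $\G'=\Phi\G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Reconstruct}]
Among all pairs consisting of a nonloop edge $e$ and a vertex $z$ of $\G/e=\G'/e$, choose one with $|z|$ largest. Each vertex $u$ of $\G$ or of $\G'$ is joined to another vertex $v$ of the same graph, and contracting an edge between them creates a vertex of degree $|u|+|v|-2>|u|$. So $z$ has larger degree than every vertex of $\G$ and of $\G'$, and it must be the new vertex in both $\G/e$ and $\G'/e$. Hence $\G$ and $\G'$ have the same list of vertices apart from the ends $v_1,v_2$ of $e$ in $\G$ and the ends $v_1',v_2'$ of $e$ in $\G'$, and
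\[ v_1v_2=ze^2=v_1'v_2'. \]

Suppose that $\G\neq\G'$. Then neither $v_1$ nor $v_2$ is a vertex of $\G'$. Indeed, being divisible by $e$, it would equal $v_1'$ or $v_2'$, and the displayed equation would give $\{v_1,v_2\}=\{v_1',v_2'\}$. Since $\G$ is connected and has at least three vertices, some third vertex $u$ is adjacent to $v_1$ or $v_2$. This $u$ is also a vertex of $\G'$. We claim that in $\G$,
\begin{quote}
$(*)$ if an edge $f$ joins $u$ to one of $v_1,v_2$, then every variable dividing $u/f$ is an edge joining $u$ to the other one.
\end{quote}
Say $f$ joins $u$ to $v_1$. Then $v_2$ is a vertex of $\G/f=\G'/f$ but not of $\G'$, so it is the new vertex of $\G'/f$. As $u$ is an end of $f$ in $\G'$, this new vertex is divisible by $u/f$. So each variable dividing $u/f$ divides both $u$ and $v_2$, which proves $(*)$.

By $(*)$, all $|u|$ factors of $u$ are edges leading to $v_1$ or $v_2$, and no two of them lead to the same vertex. This is impossible, because $|u|\geq3$.
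\end{proof}

\section{Splits and cherries in $\V^2_{g,n}$}\label{Splits}

In this section we prove Theorem \ref{Image}. Fix $\Phi\in\Aut(\Delta_{g,n})$ and two edge names $e,f\notin L$. We call the variables dividing $\Omega$ \textbf{\textsl{letters}}, and put $N=|\Omega|=2g+n$.

\subsection{Splits (and the small cases)}

\begin{defn}
Given a factorization $\Omega=AB$ with $|A|,|B|\geq2$, the \textbf{\textsl{split}} $\langle A,B\rangle=\langle B,A\rangle$ is the weightless graph with vertices $Ae$ and $Be$. Its \textbf{\textsl{sides}} are $A$ and $B$. It \textbf{\textsl{cuts}} the letters which divide both sides.
\end{defn}

The splits are exactly the graphs $\bS$ with $\bS/e=\R$, so $\Phi$ permutes them by Lemma \ref{Rose}. The letters cut by $\bS$ are the elements of $L$ which are not loops of $\bS$. By Proposition \ref{Trees}, \textsl{the splits $\bS$ and $\Phi\bS$ cut the same letters}. Up to renaming, every graph in $\V^2_{g,n}$ is a contraction of $\R$ or of a split. Hence an automorphism is the identity on $\V^2_{g,n}$ if and only if it fixes every split.

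\begin{exmp}\label{Small}
Suppose $2g-2+n<3$, that is, $N\leq4$. For $(g,n)=(1,1)$ there are no splits. For $(1,2)$ the splits are $\langle a^2,t_1t_2\rangle$ and $\langle at_1,at_2\rangle$, and for $(2,0)$ they are $\langle a^2,b^2\rangle$ and $\langle ab,ab\rangle$. In both cases the two splits cut different sets of letters, so both are fixed. By Theorem \ref{TwoVertex}, $\Aut(\Delta_{g,n})$ is trivial for these three pairs. The complex $\Delta_{0,4}$ is a set of three points, so its automorphism group is $S_3$.
\end{exmp}

\subsection{Cherries are preserved}
From now on we assume $2g-2+n\geq3$, that is, $N\geq5$.

\begin{defn}
A \textbf{\textsl{cherry}} is a split $\bP_{xy}=\langle xy,\Omega/xy\rangle$ with a side of degree two, where $x=y$ is allowed if $x\in L$. The cherry $\bP_{xy}$ is \textbf{\textsl{compatible}} with a split $\bS$ if $xy$ divides a side of $\bS$.
\end{defn}

Since $N\geq5$, the cherry $\bP_{xy}$ determines the monomial $xy$. We will recognize cherries and compatibility using the graphs $\bH$ with $\bH/\{e,f\}=\R$. Such a graph is weightless and has the path $\{e,f\}$ as a spanning tree. Its vertices are therefore $Xf$, $Yef$ and $Ze$ for a unique ordered factorization
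\[ \Omega=XYZ,\qquad |X|\geq2,\quad|Y|\geq1,\quad|Z|\geq2, \]
and every such factorization occurs. We write $\bH=(X,Y,Z)$. Then
\[ \bH/f=\langle XY,Z\rangle\qquad\text{and}\qquad\bH/e=\langle X,YZ\rangle, \]
where, here and below, the edge $f$ of $\bH/e$ is renamed $e$.

\begin{prop}\label{Cherries}
The automorphism $\Phi$ permutes the cherries. Moreover, a cherry $\bP$ is compatible with a split $\bS$ if and only if $\Phi\bP$ is compatible with $\Phi\bS$.
\end{prop}

\begin{proof}
Let $\lambda(\G)$ denote the number of loops of $\G$. For a split $\bS=\langle A,B\rangle$, put
\[ \mu(\bS)=\sum_{\bH\,:\,\bH/f=\bS}2^{\lambda(\bS)-\lambda(\bH)}. \]
By Proposition \ref{Trees}, $\mu(\Phi\bS)=\mu(\bS)$.

The graphs $\bH$ in the sum form two families. The first consists of the graphs $(X,A/X,B)$, where $X$ divides $A$ and $2\leq|X|<|A|$. The second is obtained by exchanging $A$ and $B$. The families are disjoint if $A\neq B$, and coincide if $A=B$. For $\bH=(X,A/X,B)$, the exponent $\lambda(\bS)-\lambda(\bH)$ counts the letters occurring twice in $A$ and once in $X$. So $2^{\lambda(\bS)-\lambda(\bH)}$ is the number of subsets with product $X$ among the $|A|$ factors of $A$, when repeated factors are regarded as distinct. The first family thus contributes the number of subsets of size other than $0$, $1$ and $|A|$, which is $2^{|A|}-|A|-2$. It follows that
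\[ \mu(\bS)\leq2^{|A|}+2^{|B|}-N-4,\qquad\text{with equality if }A\neq B. \]
On the interval $2\leq k\leq N-2$, the strictly convex function $2^k+2^{N-k}$ attains its maximum exactly at the two endpoints. Also $A\neq B$ for a cherry, since $N\geq5$. So the cherries are precisely the splits which maximize $\mu$, and $\Phi$ permutes them.

For the second assertion, it suffices to show that $\bP_{xy}$ is compatible with $\bS$ if and only if either $\bS=\bP_{xy}$, or some $\bH$ has $\bH/e=\bP_{xy}$ and $\bH/f=\bS$. If $xy$ is a side of $\bS$, then $\bS=\bP_{xy}$. If $xy$ properly divides the side $A$, take $\bH=(xy,A/xy,B)$. Conversely, $\bP_{xy}$ is compatible with itself, and if $\bH=(X,Y,Z)$ is as stated, then $X=xy$ because $|YZ|\geq3$. So $xy$ divides the side $XY$ of $\bS$.
\end{proof}

\subsection{Finishing the proof}
Say that an automorphism \textbf{\textsl{anchors}} a letter $x$ if it fixes $\bP_{xy}$ for every letter $y\neq x$. We show that one letter can be anchored by permuting the markings, and that one anchored letter is enough.

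\begin{lem}\label{Anchor}
There is $\sigma\in S_n$ such that $f_\sigma^{-1}\Phi$ anchors some letter.
\end{lem}

\begin{proof}
Suppose $g\geq1$, and pick $x\in L$. For $y\in L\smallsetminus\{x\}$, the cherry $\bP_{xy}$ is the only one which cuts both $x$ and $y$, so every automorphism fixes it. The cherries which cut $x$ and nothing else are the $\bP_{xt_i}$ with $i\in I_n$. Hence $\Phi$ permutes these as some $f_\sigma$ does, and $f_\sigma^{-1}\Phi$ anchors $x$.

Suppose $g=0$. Then the cherries correspond to pairs of markings, and two distinct cherries are incompatible exactly when the pairs meet. So $\Phi$ sends the $n-1\geq4$ pairs $\{1,j\}$ to distinct pairs, any two of which meet. Such pairs have a common element: otherwise they would include a triangle $\{a,b\},\{a,c\},\{b,c\}$, and no fourth pair meets all three of these. Thus $\Phi$ sends each $\{1,j\}$ to $\{\sigma(1),\sigma(j)\}$ for some $\sigma\in S_n$, and $f_\sigma^{-1}\Phi$ anchors $t_1$.
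\end{proof}

\begin{lem}\label{Spread}
An automorphism $\Psi$ of $\Delta_{g,n}$ which anchors some letter fixes every split.
\end{lem}

\begin{proof}
Let $x$ be an anchored letter. We first show that $\Psi$ fixes each split $\bS$ which does not cut $x$. Let $A$ and $A'$ be the unique sides of $\bS$ and $\Psi\bS$ divisible by $x$. A letter $y\neq x$ divides $A$ if and only if $\bP_{xy}$ is compatible with $\bS$, and likewise for $A'$ and $\Psi\bS$. Since $\Psi$ fixes $\bP_{xy}$, Proposition \ref{Cherries} shows that the same letters divide $A$ and $A'$. A letter dividing a side has exponent one there if it is cut, and has the same exponent as in $\Omega$ otherwise. As $\bS$ and $\Psi\bS$ cut the same letters, we get $A=A'$, so $\Psi\bS=\bS$.

A cherry which does cut $x$ has the form $\bP_{xy}$ with $y\neq x$, and is fixed by hypothesis. So $\Psi$ fixes all cherries, and therefore anchors every letter. By the previous paragraph, $\Psi$ fixes every split which leaves some letter uncut. At most one split cuts all the letters, so that split is fixed as well.
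\end{proof}

\begin{proof}[Proof of Theorem \ref{Image}]
By Lemmas \ref{Anchor} and \ref{Spread}, there is $\sigma\in S_n$ such that $f_\sigma^{-1}\Phi$ fixes every split. Hence $\Phi$ agrees with $f_\sigma$ on $\V^2_{g,n}$. For uniqueness, we check that $f_\tau$ moves some split whenever $\tau\in S_n$ is not the identity. Suppose $\tau(i)=j\neq i$. Since $N\geq5$, there is a letter $x\neq t_i,t_j$. Then $t_j$ divides the degree two side of $f_\tau\bP_{xt_i}$, but not that of $\bP_{xt_i}$.
\end{proof}

This completes the proof of Theorem \ref{Main}.

\begin{thebibliography}{HLMS08}

\bibitem[ACP15]{ACP}
D.~Abramovich, L.~Caporaso, and S.~Payne, \emph{The tropicalization of the moduli space of curves}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 765--809.

\bibitem[AP18]{AP}
A.~Abreu and M.~Pacini, \emph{The automorphism group of $M_{0,n}^{\trop}$ and $\overline{M}_{0,n}^{\trop}$}, J. Combin. Theory Ser. A \textbf{154} (2018). Numbering as in arXiv:1602.01415.

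\bibitem[BM13]{BM}
A.~Bruno and M.~Mella, \emph{The automorphism group of $\overline{M}_{0,n}$}, J. Eur. Math. Soc. \textbf{15} (2013), 949--968.

\bibitem[BV01]{BV}
M.~R. Bridson and K.~Vogtmann, \emph{The symmetries of Outer space}, Duke Math. J. \textbf{106} (2001), 391--409.

\bibitem[CGP21]{CGP}
M.~Chan, S.~Galatius, and S.~Payne, \emph{Tropical curves, graph complexes, and top weight cohomology of $\mathcal M_g$}, J. Amer. Math. Soc. \textbf{34} (2021), 565--594.

\bibitem[FHK22]{FHK}
S.~Freedman, J.~Hlavinka, and S.~Kannan, \emph{Automorphisms of tropical Hassett spaces}, Port. Math. \textbf{79} (2022), 163--197.

\bibitem[Gri19]{Gr}
G.~Grindstaff, \emph{The isometry group of phylogenetic tree space is $S_n$}, arXiv:1901.02982.

\bibitem[HLMS08]{HLMS}
K.~T. Huber, M.~Lott, V.~Moulton, and A.~Spillner, \emph{The complexity of deriving multi-labeled trees from bipartitions}, J. Comput. Biol. \textbf{15} (2008), 639--651.

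\bibitem[Kan21]{K}
S.~Kannan, \emph{Symmetries of tropical moduli spaces of curves}, Trans. Amer. Math. Soc. \textbf{374} (2021). Numbering as in arXiv:2004.10912.

\bibitem[Mas14]{Mass}
A.~Massarenti, \emph{The automorphism group of $\overline{M}_{g,n}$}, J. Lond. Math. Soc. (2) \textbf{89} (2014), 131--150.

\bibitem[MS22]{MS}
V.~Moulton and G.~E. Scholz, \emph{Compatible split systems on a multiset}, arXiv:2203.04630.

\end{thebibliography}

\end{document}
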